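\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\hi}{hi}
\DeclareMathOperator{\lo}{lo}

\title{Map matching queries on arbitrary plane graphs\\ under the Fr\'echet distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A map matching query asks for the smallest Fr\'echet distance between a trajectory and a path in a preprocessed road network. On plane graphs, preprocessing does not help in the worst case unless SETH fails. The known data structures with sublinear query time therefore require the network to be $c$-packed or a low-density spanner.

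We show that it is enough to restrict the trajectory instead. Fix $\kappa\ge1$. Every plane graph of complexity $p$ with polynomially bounded integer coordinates has a data structure of size $\tilde O(p)$ that answers constant-factor approximate queries for $\kappa$-bounded trajectories of complexity $q$ in $\tilde O(q)$ time. No density, packedness or spanner assumption is made. The trajectory may be noisy, and it only has to avoid returning to itself at the scale of the matching error. The approximation factor is $O(\kappa^6)$. Unless SETH fails, sublinear query time forces a factor of $\Omega(\kappa)$, and permits no constant factor once edges may cross.
\end{abstract}

\section{Introduction}

Before a GPS trace can be analysed, it usually has to be aligned with the roads on which it was recorded. Alt, Efrat, Rote and Wenk~\cite{AERW} formulated this task as finding a path in a plane graph that is close to the trace in Fr\'echet distance. For a graph of complexity $p$ and a trajectory of complexity $q$, their algorithm takes $\tilde O(pq)$ time. Maps are large and are matched against many trajectories, so one would like to read the map only once.

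\begin{problem}[Map matching queries]
Preprocess a geometric graph $P$ so that, given a polygonal curve $Q$, one can quickly approximate $r^*=\inf_\pi d_F(\pi,Q)$, where $\pi$ ranges over the paths in $P$ and $d_F$ is the Fr\'echet distance.
\end{problem}

Gudmundsson, Seybold and Wong~\cite{GSW} proved that, unless SETH fails, polynomial preprocessing of a plane graph does not allow $2.999$-approximate queries in $O((pq)^{1-\delta})$ time. For $c$-packed graphs, they gave $(1+\varepsilon)$-approximate queries with $\tilde O(p)$ space and $\tilde O(q)$ time. Packedness is a severe restriction: a square street grid has $c=\Theta(\sqrt p)$. Buchin, Buchin, Gudmundsson, Popov and Wong~\cite{BBGPW} replaced it by the assumption that $P$ is a low-density spanner, with $\tilde O(p^{3/2})$ space and $\tilde O(q\sqrt p)$ query time.

Both data structures rest on the fact that, in their graphs, only a few essentially different paths pass near any one point. In a general plane graph, $\Omega(p)$ disconnected strands may run next to the trajectory, and any one of them may be the only match. To our knowledge, no sublinear query time is known in this situation.

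The hard instances of~\cite{GSW} are unusual on both sides, however: the trajectory keeps doubling back on itself. A trip from one place to another rarely does so. The following standard condition expresses this.

\begin{definition}
A curve $Q$ is \emph{$\kappa$-bounded} if $\diam Q[s,t]\le\kappa\,|Q(s)-Q(t)|$ for all $s<t$.
\end{definition}

Up to a constant factor in $\kappa$, this is the notion of Alt, Knauer and Wenk~\cite{AKW}. It includes the $\kappa$-straight curves, whose subcurves are at most $\kappa$ times as long as their chords.

\subsection{Contributions}

We show that for such trajectories, no assumption on the plane graph is needed. The notation $O_\kappa(\cdot)$ hides a factor $2^{\poly(\kappa)}$.

\begin{theorem}\label{thm:main}
Fix $\kappa\ge1$. Let $P$ be a plane graph of complexity $p$ with vertices in $\{0,\dots,U\}^2$. In $\poly(p,\log U)$ time one can build a data structure of size $O_\kappa(p\log^3U)$ that, given a $\kappa$-bounded trajectory with $q$ vertices in $\{0,\dots,U\}^2$, returns an $O(\kappa^6)$-approximation of $r^*$ in $O_\kappa(q\log^5(qU))$ time.
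\end{theorem}

Measured trajectories are irregular at small scales, and trips may make large detours. Neither is an obstacle, because the condition is needed only in a bounded range of scales.

\begin{theorem}\label{thm:robust}
There is an absolute constant $C$ for which the same data structure has the following guarantee. It is given a trajectory $Q\subset[0,U]^2$ with $q$ vertices and a noise level $\sigma\ge U^{-2}$. Put $\rho=\max(\sigma,r^*)$, and suppose that
\[
\diam Q[s,t]\le\kappa\max(\sigma,|Q(s)-Q(t)|)\qquad\text{whenever }|Q(s)-Q(t)|\le C\kappa^6\rho .
\]
Then it returns a value in $[r^*,C\kappa^6\rho]$ in $O_\kappa(q\log^5(qU))$ time.
\end{theorem}

The restriction on the trajectory, planarity, and the constant factor are all necessary. Call a data structure \emph{sublinear} if, for $U=O(p)$, it has polynomial preprocessing time and query time $O(q^\beta p^{1-\delta})$ for some constants $\beta,\delta>0$.

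\begin{theorem}\label{thm:lower}
There is an absolute constant $c_0>0$ such that the following hold unless SETH fails.
\begin{enumerate}
\item[(a)] For every $\kappa\ge1/c_0$, no sublinear data structure for plane graphs gives a $c_0\kappa$-approximation for $\kappa$-bounded trajectories.
\item[(b)] If edges may cross, no sublinear data structure gives any constant-factor approximation, even for $\sqrt2$-bounded trajectories.
\end{enumerate}
\end{theorem}

So the best factor that a sublinear data structure can achieve on plane graphs is $\kappa^{\Theta(1)}$. For unrestricted trajectories, part~(a) also raises the excluded factor from $2.999$ to every constant.

Our constants are large, and we report a distance rather than a path. Our paths may start and end inside edges, whereas those of~\cite{GSW,BBGPW} start and end at vertices. The two optima differ by at most the length of a longest edge. Observation~\ref{obs:vertices} explains why the vertex version is unlikely to admit our bounds.

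\subsection{Related work}

Gudmundsson and Smid~\cite{GS} answer queries on $c$-packed trees with long edges. Without preprocessing, near-linear approximation algorithms are known for a $c$-packed trajectory in a low-density graph~\cite{CDGNW}, and more recently in an arbitrary graph~\cite{DGRW}. The case where both inputs have low density is treated in~\cite{CHUR,DGRW}. All of these algorithms read the entire graph for each trajectory. For comparing two curves, $\kappa$-boundedness was exploited in~\cite{AKW,AHKWW}.

Several of our ideas have relatives elsewhere. Representing the states reached by a pattern as an interval is the principle behind indexes for Wheeler graphs~\cite{GMS}. Here the order comes from planarity, and the interval also contains unreachable states. Our count of disjoint paths in thin rectangles uses the overlap estimate familiar from the Kakeya problem~\cite{Cordoba}. Long edges are stored as in a segment tree~\cite{BCKO}. Our lower bounds use the zigzag gadgets of~\cite{BOS,GSW} and the standard splitting argument for indexing problems~\cite{EMT,GSW}.

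\section{Preliminaries}\label{sec:prelim}

A \emph{plane graph} has straight edges that meet only in common endpoints. A \emph{curve in $P$} is a polygonal curve contained in the drawing of $P$. A \emph{path} is such a curve that changes direction only at vertices. It may repeat edges, and it may be a single point. We use the real RAM with the floor function. Note that $p=O(U^2)$.

\paragraph{Conventions.} Sections~\ref{sec:tube}--\ref{sec:query} solve a decision problem at one scale $r$, a power of two with $U^{-2}\le r\le4U$. There we use the maximum norm, which changes $\kappa$ by a constant factor, and we round $\kappa$ up to an integer. We rescale so that $r=1$. We also shift the unit grid generically, so that no grid point lies on $P$ and no vertex lies on a grid line. Put
\[
M=c\kappa,\qquad g=10M^3,
\]
where $c$ is a sufficiently large absolute integer constant. Constants in $O(\cdot)$ do not depend on $c$ or $\kappa$. Thus $\kappa\cdot O(M^i)<M^{i+1}$, which we use without comment.

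Parametrise $Q$ over $[0,1]$, and let $D(s,t)$ be the diameter of the subcurve between times $s$ and $t$. This is a pseudometric on times. We say that $s$ \emph{precedes $t$ by $d$} if $s<t$ and $D(s,t)\ge d$. Our only assumption on $Q$ is
\begin{equation}\label{eq:B}
|Q(s)-Q(t)|\le d\ \text{ and }\ 1\le d\le M^6\quad\Longrightarrow\quad D(s,t)\le\kappa d .
\end{equation}
A \emph{witness} is a path $\pi$ with $d_F(\pi,Q)\le1$. The decision procedure must accept if a witness exists, and may accept only if $r^*=O(M^6)$.

\begin{lemma}\label{lem:near}
Let $1\le d\le M^5$.
\begin{enumerate}
\item[(a)] On the $d$-neighbourhood of $Q$ there is a continuous function $\tau_d$ with $|x-Q(\tau_d(x))|\le3\kappa(d+1)$.
\item[(b)] Suppose a curve stays within $d$ of $Q$, and its ends are within $d$ of $Q(s)$ and $Q(t)$. Then it passes within $3\kappa d$ of $Q(u)$ for every $u$ between $s$ and $t$.
\end{enumerate}
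\end{lemma}

\begin{proof}
(a) Let $\tau_d(x)$ be the average of all times $s$, weighted by $\max(0,d+1-|x-Q(s)|)$. It lies between two times of positive weight, and these have $D\le2\kappa(d+1)$ by~\eqref{eq:B}.

(b) The closed $d$-neighbourhoods of $Q[0,u]$ and $Q[u,1]$ cover the curve, and each contains one of its ends. So some point of the curve lies in both. Now apply~\eqref{eq:B}.
\end{proof}

We repeatedly use the fact that two curves in a closed disc must meet if their endpoints alternate along its boundary.

\section{Technical Overview}

\subsection{Data structure for plane graphs}

\paragraph{Stage 1: The tube.} We enclose $Q$ in a thin simple polygon and cut this polygon into $O_\kappa(q\log U)$ \emph{steps}, each from a fixed catalogue. We also define \emph{regular} paths without reference to $Q$. Every witness is regular, and a regular path cannot turn around inside the tube.

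\paragraph{Stage 2: Crossing one step.} Disjoint paths through a step keep their order. So the way an interval on one cut maps to the next cut is described by a staircase, with at most one stair per disjoint path. A double counting argument shows that all staircases in the catalogue have near-linear total size, for every plane graph.

\paragraph{Stage 3: Testing for escapes.} The points of a cut that are reachable along $Q$ do not form an interval, since between two reachable strands there may be many that began too late. We distinguish these by asking whether a regular path, followed backwards, can leave the tube. For a whole range of strands, this can be decided well enough from two stored points.

\paragraph{Stage 4: Map matching queries.} We maintain one interval per cut. If a strand inside the interval can leave the tube backwards, then it must run into one of the two reachable paths that bound the interval, or else reach the start. Either way it is reachable itself. This lets us update the interval with a polylogarithmic number of tests, and the error does not grow from step to step.

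\subsection{Lower bounds}

We reduce from Orthogonal Vectors, with one strand per vector. In a plane graph, the trajectory tests a coordinate by making or omitting a zigzag of aspect ratio $\Theta(\kappa)$. If edges may cross, it can choose between a left and a right detour instead.

\section{Stage 1: The tube of a query}\label{sec:tube}

Until Section~\ref{sec:query}, assume that $\diam Q>3M^6$. Choose $t_{\rm in}<t_{\rm out}$ with $D(0,t_{\rm in})=D(t_{\rm out},1)=M^6$. A segment is \emph{flat} if its slope lies in $[-1,1]$. We describe all constructions for flat segments directed to the right. The other three cases are obtained by rotation.

For each edge of $Q[t_{\rm in},t_{\rm out}]$, consider the maximal dyadic intervals $[a,b]$ of length at least $10g$ in its $x$-range. There are $O(\log U)$ of them, and they leave length $O(g)$ uncovered. For each one, consider the six vertical lines at
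\[
a+g-10,\quad a+g,\quad a+2g,\quad b-2g,\quad b-g,\quad b-g+10 .
\]
On each line, take the segment of length $10$ centred at the grid point nearest to the edge. Joining consecutive segments by parallelograms gives a \emph{corridor}. The four inner segments are its \emph{cuts}.

Remove from $Q$ the parts over the intervals $(a+g-8,b-g+8)$. Let $N$ be the union of the corridors and of all closed grid cells within distance $1$ of the remainder. The \emph{tube} $T$ is $N$ with its holes filled.

\begin{lemma}\label{lem:tube}
The tube is a simple polygon whose $O_\kappa(q\log U)$ vertices are grid points. Its interior contains the $1$-neighbourhood of $Q$. Every $x\in T$ is joined to $Q$ by a curve in $T$ that stays within $M$ of $x$. There is a continuous $\tau:T\to[0,1]$ with $|x-Q(\tau(x))|\le M^2$. Each corridor cut separates $Q(0)$ from $Q(1)$ in $T$, and between these cuts $T$ coincides with the corridor.
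\end{lemma}

\begin{proof}
The interior of $N$ is connected and contains the $1$-neighbourhood of $Q$, so the outer boundary of $N$ is a simple polygon. The remainder of $Q$ has length $O_\kappa(q\log U)$, which bounds the number of cells. Every point of $N$ is joined to $Q$ within $N$ by a segment of length at most $6$.

Move each $x\in\partial T$ straight to $Q(\tau_6(x))$, and then contract the resulting loop inside $Q$. This homotopy sweeps over every point enclosed by $\partial T$ and stays within $21\kappa$ of $Q$. So $T$ lies within $21\kappa$ of $Q$, and we can take $\tau=\tau_{21\kappa}$. From a point in a hole, we reach $Q$ by walking towards it until we meet $N$ and continuing as above.

By~\eqref{eq:B}, the part of an edge over $[a+g/2,b-g/2]$ is at distance more than $5M^2$ from all of $Q$ except the part of that edge over $[a,b]$. So cells meet the corridor only in its two end parallelograms. From any other point on a side of the corridor, a vertical segment avoiding $N$ leads to a point farther than $M$ from $Q$. These sides therefore belong to $\partial T$. Finally, $Q$ crosses each corridor cut exactly once.
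\end{proof}

\paragraph{Cuts.} The \emph{time} of a corridor cut is the time at which $Q$ crosses it. In the stretches before, between and after the corridors, we mark further times from $t_{\rm in}$ to $t_{\rm out}$, including these two. We mark a time whenever $D$ from the previous mark reaches $g$, and merge the last two gaps of each stretch. Consecutive times then satisfy $g\le D\le2g$, except between the second and third cut of a corridor.

For each further time $t$, take the square of radius $2M^2$ centred at a grid point nearest to $Q(t)$. By~\eqref{eq:B}, these squares avoid one another, the corridors, $Q(0)$ and $Q(1)$. Their boundaries divide $T$ into regions whose adjacency graph is a tree. Every curve in $T$ from $Q(0)$ to $Q(1)$ contains a point with $\tau=t$, and this point is inside the square. So the tree path from $Q(0)$ to $Q(1)$ crosses an arc of the square's boundary. We choose one such arc as the \emph{cut with time $t$}.

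Every cut is now a grid path that splits $T$ into a part \emph{before} it, containing $Q(0)$, and a part \emph{after} it.

\begin{lemma}\label{lem:side}
The cut with time $t$ lies within $3M^2$ of $Q(t)$, and its points satisfy $D(\tau(x),t)<M^3$. If $t$ precedes $\tau(x)$ by $M^3$, then $x$ is strictly after the cut. If $\tau(x)$ precedes $t$ by $M^3$, then $x$ is strictly before it.
\end{lemma}

\begin{proof}
The first sentence follows from the construction and~\eqref{eq:B}. Suppose $t$ precedes $\tau(x)$ by $M^3$, and join $x$ to a point $Q(s)$ as in Lemma~\ref{lem:tube}. Then $t$ precedes $s$ by $M^3/2$. By~\eqref{eq:B}, neither the joining curve nor $Q[s,1]$ comes within $3M^2$ of $Q(t)$. So $x$ is on the same side as $Q(1)$. The other case is symmetric.
\end{proof}

In particular, the cuts are disjoint and appear in the order of their times. They end on two arcs of $\partial T$, which we call the \emph{lower} and \emph{upper} side. We order the points of every cut from lower to upper.

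\paragraph{Steps.} Omit the very first cut and the third cut of each corridor. Let $F_1,\dots,F_m$ be the remaining cuts, with times $t_1,\dots,t_m$. Let $B_j$ be the cut, omitted or not, that immediately precedes $F_j$. For $j<m$, \emph{step $j$} is the part $\Omega_j$ of $T$ between $B_j$ and $F_{j+1}$, together with the cuts $B_j,F_j,F_{j+1}$. Its \emph{gate} is the part between $B_j$ and $F_j$.

The step is \emph{long} if it runs from the first to the last cut of a corridor. Otherwise it is \emph{short}, and by Lemma~\ref{lem:side} it lies within $O(M^3)$ of $Q(t_j)$. Let $Z_j$ be the part of $T$ between $B_1$ and $F_j$. All these regions are closed.

The tube, its cuts, and a point location structure~\cite{BCKO} for them can be computed in $O_\kappa(q\log^2(qU))$ time. For $x\in Z_m$, point location yields a time $s(x)$ with
\[
|x-Q(s(x))|=O(M^3).
\]
In a long step we use the time on its edge with the same $x$-coordinate. Elsewhere we use the time of an adjacent cut.

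\begin{definition}
A \emph{U-turn at a grid point $o$} is a curve that starts and ends within $2M^2$ of $o$, contains a point farther than $M^3$ from $o$, and stays within $4M^3$ of $o$. A curve is \emph{regular} if no subcurve is a U-turn.
\end{definition}

\begin{lemma}\label{lem:regular}
Segments and witnesses are regular. For a regular curve $\gamma$ in $T$, write $h(u)=\tau(\gamma(u))$.
\begin{enumerate}
\item[(a)] If $u_1<u_2<u_3$, then $h(u_2)$ does not precede both $h(u_1)$ and $h(u_3)$ by $3M^3$, nor do both precede it by $3M^3$.
\item[(b)] Suppose $\gamma$ starts on a cut and has no point strictly after this cut. If $u<u'$, then $h(u)$ does not precede $h(u')$ by $6M^3$. In particular, $\gamma$ never visits $F_j$ after visiting $B_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Segments are regular by convexity. A U-turn in a witness would be matched to a subcurve of $Q$ whose ends are $O(M^2)$ apart and whose diameter exceeds $M^3/2$. This contradicts~\eqref{eq:B}.

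(a) Suppose both precede $h(u_2)$ by $3M^3$; the other case is symmetric. We may assume that $u_2$ maximises $h$ on $[u_1,u_3]$. Let $s$ be the last time that precedes $h(u_2)$ by $3M^3$. Consider the subcurve from the last parameter before $u_2$ with $h=s$ to the first such parameter after $u_2$. On it, $h$ takes exactly the values in $[s,h(u_2)]$. So it starts and ends within $M^2$ of $Q(s)$, stays within $3M^3+M^2$ of $Q(s)$, and reaches distance at least $\frac32M^3-M^2$. It is a U-turn at the grid point nearest to $Q(s)$.

(b) By Lemma~\ref{lem:side}, either $h(u')\le h(0)$ or $D(h(0),h(u'))\le2M^3$. If $h(u)$ preceded $h(u')$ by $6M^3$, it would also precede $h(0)$ by $4M^3$, contradicting~(a). Finally, every value of $\tau$ on $B_j$ precedes every value on $F_j$ by $8M^3$.
\end{proof}

\section{Stage 2: Crossing one step}\label{sec:step}

The preprocessing considers a catalogue that contains every step of every query. A short step is a polygon of diameter $O(M^3)$ with grid vertices and a designated upper side. It has two disjoint grid paths $B,F'$ on its boundary and a grid path $F$ separating them. There are $O_\kappa(1)$ short steps up to grid translation. A long step is given by a dyadic interval, a direction, a designated upper side, and the centres of its four cuts, which lie within $1/2$ of a common flat line. Again we write $B,F,F'$ for its first, second and last cut.

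A \emph{traversal} of a step $\Omega$ is a curve in $P\cap\Omega$ from $B$ to $F'$. Its \emph{entry} is its first point on $F$, and its \emph{exit} is its last point. In a long step, the \emph{backtrack} of a curve is the largest amount by which the $x$-coordinate drops from one point to a later one. In a short step, we define the backtrack to be $0$.

\begin{lemma}\label{lem:order}
The starting points, the entries and the exits of two disjoint traversals are in the same order. If traversals $\alpha,\beta$ with backtracks $b_\alpha,b_\beta$ meet, then some traversal with backtrack at most $b_\alpha+b_\beta+g$ has the entry of $\alpha$ and the exit of $\beta$.
\end{lemma}

\begin{proof}
For the first claim, use that $\Omega$ and its gate are discs. For the second, follow $\alpha$ to a common point $v$ and continue along $\beta$. If $v$ comes before the entry of $\alpha$, first follow $\alpha$ to its entry and back to $v$. This excursion stays in the gate, which in a long step has width $g$.
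\end{proof}

A long edge of $P$ meets too many steps to be stored with each. In the original integer coordinates, we split the $x$-range of each flat edge into $O(\log U)$ dyadic intervals. This cuts the edge into \emph{pieces}. The flat pieces over one interval form a \emph{bundle}, which we store as an array sorted by height. The other edges are treated in the same way with $x$ and $y$ exchanged.

A bundle \emph{spans} a step if its interval contains the projection of the step, extended by $g$ at both ends. Only $O(\log U)$ bundles span a given step. A piece is \emph{local} to a short step $\Omega$ if it has an endpoint within $\diam\Omega+g$ of $\Omega$. It is local to a long step over $[a,b]$, where $W=b-a$, if it has an endpoint with $x$-coordinate in $[a-2W,b+2W]$. Every piece that meets a step is local to it or belongs to a spanning bundle.

\begin{lemma}\label{lem:lists}
In polynomial time one can build a structure of size $O_\kappa(p\log^2U)$ that, given a step, returns $O_\kappa(\log U)$ \emph{lists} in $O_\kappa(\log^2U)$ time. Each list is a range of a stored array and represents a sorted sequence of points of $P\cap F$. It comes with nondecreasing functions $\lo,\hi$ from these points to $F'$, computable in $O_\kappa(\log U)$ time, with the following properties.
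\begin{enumerate}
\item[(a)] Each point $y$ of a list is the entry of a traversal with exit at least $\hi(y)$, and of one with exit at most $\lo(y)$. Both have backtrack at most $4g$.
\item[(b)] If a traversal is a path with backtrack at most $2$, then its entry $y$ belongs to a list in which $[\lo(y),\hi(y)]$ contains its exit.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Bundle lists.} A piece of a spanning bundle has no endpoint in $\Omega$. So a path in $\Omega$ that uses it is a segment. In each spanning bundle, locate by binary search the $O_\kappa(1)$ vertices of $\Omega$ and grid points of its cuts. This divides the bundle into $O_\kappa(1)$ ranges. Within one range, all pieces cross the same edges of $\partial\Omega$ and $F$ in the same order. For each range, and each of the $O_\kappa(1)$ ways in which its pieces contain a straight traversal, we return the list of entries. We let $\lo=\hi$ be the exit, which is monotone by Lemma~\ref{lem:order}.

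\emph{The local list.} Call a traversal \emph{basic} if it is a path of backtrack at most $2$ that uses only local pieces. We handle all basic traversals with one further list. For a short step, we store the array of their entries. Each piece contributes $O_\kappa(1)$ entries over all short steps.

Long steps with the same interval, direction and cut $F$ share one array. It contains every point $y$ of $F$ on a local piece that has the following property. Some path $\alpha$ of backtrack at most $2$ crosses the strip $a+g\le x\le b-g$ from left to right, and first meets the line through $F$ at $y$. A piece is local to $O(\log U)$ intervals and contributes $O(1)$ points for each. So these arrays have total size $O(p\log^2U)$.

The list of a long step is the range from the lowest to the highest entry of a basic traversal. Let $\beta^-$ and $\beta^+$ be basic traversals with these two entries. We claim that each $y$ in the range is the entry of a traversal with backtrack at most $g+4$. Follow its path $\alpha$ backwards from $y$. It cannot leave the gate through a side without meeting $\beta^-$ or $\beta^+$ before their entries.
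\begin{itemize}
\item If it meets such an initial part, insert into that traversal an excursion along $\alpha$ to $y$ and back.
\item Otherwise it reaches $B$ between the starting points of $\beta^-$ and $\beta^+$. Followed forwards from there, $\alpha$ stays in $\Omega$ until it reaches $F'$ or meets one of these traversals. In the latter case, continue along that traversal.
\end{itemize}
This proves the claim, which is trivial for short steps.

\emph{Staircases.} We define $\hi$ on the local list; $\lo$ is symmetric. Put $w_0=-\infty$. For $i=1,2,\dots$, let $\beta_i$ be a basic traversal with the lowest entry $y_i$ among those with exit above $w_{i-1}$, as long as one exists. Let $w_i$ be the highest exit of a basic traversal that meets $\beta_i$. Then the $w_i$ increase, the $\beta_i$ are pairwise disjoint, and the $y_i$ increase. Put $\hi(y)=w_i$, where $i$ is the largest index with $y_i\le y$. Property~(b) holds by the choice of $y_{i+1}$.

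For~(a), Lemma~\ref{lem:order} gives a traversal $\beta_i^*$ with entry $y_i$, exit $w_i$ and backtrack at most $g+4$. Take the traversal with entry $y\ge y_i$ from the claim. If its exit is below $w_i$, then it meets $\beta_i^*$, and Lemma~\ref{lem:order} applies again. The resulting backtrack is at most $3g+8\le4g$.

\emph{Size of the staircases.} A short step has no more stairs than entries. For long steps, fix the interval $[a,b]$, and clip its $n$ local pieces to the strip $a+g\le x\le b-g$. A basic traversal of $\Omega$ consists of whole clipped pieces contained in $\Omega$, whose horizontal extents sum to at least $W/2$. So if $\Omega$ has $\nu(\Omega)$ stairs, and $\ell_e$ is the horizontal extent of the clipped piece $e$, then disjointness of the $\beta_i$ gives
\[
\nu(\Omega)\cdot W/2\le\sum_{e\subset\Omega}\ell_e .
\]
The step lies within distance $O(1)$ of the chord joining the centres of $B$ and $F'$. If $e\subset\Omega$ and $\ell_e>0$, the slope of this chord is within $O(1/\ell_e)$ of the slope of $e$. This leaves $O(W/\ell_e)$ values for the integer height difference of the two centres, and $O(1)$ steps for each value. Hence
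\begin{equation}\label{eq:count}
\sum_\Omega\nu(\Omega)\le\frac2W\sum_{e:\,\ell_e>0}\ell_e\cdot O(W/\ell_e)=O(n).
\end{equation}
The sum over all intervals is $O(p\log^2U)$. We store only the steps that have a basic traversal, in a search tree.

\emph{Preprocessing time.} Each piece is local to $O_\kappa(1)$ short steps. A long step with a basic traversal is determined, up to $O(1)$ choices, by its interval and the two pieces on which that traversal starts and ends. So the relevant steps can be enumerated in polynomial time. Clip $P$ to the step or strip and subdivide it at the cuts. All remaining questions concern reachability among pairs consisting of a vertex and the largest $x$-coordinate seen so far, and there are polynomially many such pairs.
\end{proof}

\section{Stage 3: Testing for escapes}\label{sec:test}

\begin{definition}
An \emph{escape} from $y\in P\cap F_j$ is a regular path in $Z_j$ that starts at $y$, meets $F_j$ nowhere else, and ends on $\partial T\cup B_1$.
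\end{definition}

If a witness exists, fix one, call it $\pi$, and let $y_j$ be its first point on $F_j$. Build a balanced binary tree over each array of Lemma~\ref{lem:lists}, including the bundles. We identify a node with the set of its leaves.

\begin{lemma}\label{lem:test}
In polynomial time one can store $O(1)$ words per node to support the following test. Let $J$ be a node contained in a list of step $j$. In $O_\kappa(\log(qU))$ time we declare that $J$ \emph{passes} or \emph{fails}, so that
\begin{enumerate}
\item[(a)] if $J$ passes, then some point of $J$ has an escape;
\item[(b)] if $y_j\in J$, then $J$ passes.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Stored data.} We associate with $J$ a set $X\subseteq P$ and a point $z\in X$, both independent of the query.
\begin{itemize}
\item Suppose $J$ belongs to the array of a local list, with cut $F$. Then $X$ is the closure of the union of all regular paths that start in $J$, leave $F$ on the side of the gate, and never meet $F$ again. We let $z$ be any point of $J$.
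\item Suppose $J$ belongs to a bundle. We store data for both directions of travel, and describe the case where traversals run from left to right. For $e\in J$, let $u_e$ be the point of $e$ at distance $g$ from its left end. Then $X$ is the closure of the union of all regular paths that start at some $u_e$ and head left. We let $z$ be any of the points $u_e$. The node is \emph{wide} if these points have diameter more than $M^3$.
\end{itemize}
The set $X$ is a union of $O(p)$ segments, one of which has $z$ as an endpoint. A \emph{tip} is an endpoint $v$ of one of these segments with the following property:
\begin{quote}
every curve from $z$ to $v$ that stays within $M^4$ of $X$ passes within $M^5$ of every point of $X$.
\end{quote}
If $J$ has a tip and is not wide, we store $z$ and one tip. Otherwise we store nothing.

This takes polynomial time. For each grid point, a three-state automaton detects U-turns at that point, and it is idle whenever the path is farther than $4M^3$ away. So the automata have $O_\kappa(1)$ joint states at each vertex. Since a segment contains no U-turn, the transition along an edge involves only grid points near its two ends. A graph search therefore computes $X$. To check a candidate tip, slide a square of radius $M^5$ along the segments of $X$, and test whether it always separates $z$ from $v$ in the $M^4$-neighbourhood of $X$. This neighbourhood is a union of $O(p)$ convex polygons, so only polynomially many positions need to be tested.

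\emph{The test.} The node fails if and only if it stores a tip $v$, both $z$ and $v$ lie in $Z_j$, and
\begin{equation}\label{eq:fail}
s(v)\le s(z)\quad\text{or}\quad|v-z|\le M^4 .
\end{equation}

\emph{Proof of (a).} Suppose that no point of $J$ has an escape. We first show that $J$ is not wide, that $X\subseteq Z_j$, and that
\begin{equation}\label{eq:late}
\tau(x)\le\tau(z)\quad\text{or}\quad D(\tau(z),\tau(x))\le7M^3\qquad\text{for all }x\in X .
\end{equation}
For a local list, a path defining $X$ could leave $Z_j$ only by starting with an escape. So $X\subseteq Z_j$, and~\eqref{eq:late} follows from Lemma~\ref{lem:side}.

For a bundle list, let $y_e$ be the entry on the piece $e$. The bundle spans the step, so the segment from $y_e$ to $u_e$ visits $B_j$. Prepend this segment to a path that defines $X$ and starts at $u_e$. The result is regular, because it continues straight for a distance $g$ beyond $u_e$ unless it ends earlier, and a U-turn has diameter at most $8M^3<g$. By Lemma~\ref{lem:regular}(b), it cannot return to $F_j$ from within $Z_j$. As there is no escape, it stays in $Z_j$.

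Now take $e,e'\in J$ with $\tau(u_e)\ge\tau(u_{e'})$. Lemma~\ref{lem:regular}(b) gives $\tau(u_e)\le\tau(y_{e'})$. So the segment $y_{e'}u_{e'}$ contains a point with the same value of $\tau$ as $u_e$, and this point is within $2M^2$ of $u_e$. Since $e'$ is flat and $u_e,u_{e'}$ have the same $x$-coordinate, $|u_e-u_{e'}|\le4M^2$. Thus $J$ is not wide, and Lemma~\ref{lem:regular}(b) gives~\eqref{eq:late}.

Next, we show that a tip exists. Let $v_0$ be the segment endpoint of $X$ that minimises $\tau$. Apply Lemma~\ref{lem:regular}(a) to the segments of $X$, and use~\eqref{eq:late}. It follows that each $x\in X$ lies within $O(M^3)$ of $Q[\tau(v_0),\tau(z)]$. A curve from $z$ to $v_0$ within $M^4$ of $X$ stays within $2M^4$ of $Q$. By Lemma~\ref{lem:near}(b), it passes within $6\kappa M^4$ of every point of $Q[\tau(v_0),\tau(z)]$. So $v_0$ is a tip.

Hence $J$ stores some tip $v$, and $z,v\in X\subseteq Z_j$. We have $D(s(x),\tau(x))=\kappa\cdot O(M^3)$ for $x\in Z_j$. If $s(v)>s(z)$, then~\eqref{eq:late} gives $D(s(z),s(v))=\kappa\cdot O(M^3)$, and so $|v-z|\le M^4$. Thus~\eqref{eq:fail} holds and $J$ fails.

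\emph{Proof of (b).} Suppose that $y_j\in J$ and that $J$ fails, with tip $v$. For $x\in Z_j$ and $s\ge s(x)$, Lemma~\ref{lem:side} and the choice of $t_{\rm in}$ give $D(0,s)\ge M^6/2$. By~\eqref{eq:B},
\begin{equation}\label{eq:far}
|Q(s)-Q(0)|>3M^5\qquad\text{for all }x\in Z_j\text{ and }s\ge s(x).
\end{equation}

We claim that $X$ contains an initial part of $\pi$ that ends within $O(M^3)$ of $z$. For a local list, take the part up to $y_j$. For a bundle list, let $e$ be the piece containing $y_j$, so $|z-u_e|\le M^3$. If $\pi$, followed backwards from $y_j$, reaches $u_e$, then take the part up to $u_e$. Otherwise $\pi$ starts on the segment $y_ju_e$. Then $Z_j$, and hence also $z$ and $u_e$, lie within $O(M^3)$ of the segment from $\pi(0)$ to $y_j$. The point of that segment nearest to $u_e$ is $\pi(0)$. So $z$ is within $O(M^3)$ of $Q(0)$, which contradicts~\eqref{eq:far}. This proves the claim.

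By the claim and~\eqref{eq:B}, we have $\pi(0)\in X$, and $Q[0,s(z)]$ lies within $M^4$ of $X$. We now construct a curve from $z$ to $v$. If $s(v)\le s(z)$, go straight from $z$ to $Q(s(z))$, backwards along $Q$ to $Q(s(v))$, and straight to $v$. Otherwise $|v-z|\le M^4$, and we take the segment $zv$. In both cases the curve stays within $M^4$ of $X$. By~\eqref{eq:far}, it stays farther than $M^5$ from $\pi(0)$. So $v$ is not a tip, a contradiction.
\end{proof}

\section{Stage 4: Map matching queries}\label{sec:query}

\begin{lemma}\label{lem:decide}
For each scale there is a data structure of size $O_\kappa(p\log^2U)$, computable in polynomial time, that solves the decision problem of Section~\ref{sec:prelim} in $O_\kappa(q\log^4(qU))$ time.
\end{lemma}

\begin{proof}
If $\diam Q\le3M^6$, we accept exactly when $P$ has a point within Euclidean distance $2$ of $Q(0)$. This is correct, since a single point is a path. It is decided by point location in the Voronoi diagram of the edges and vertices of $P$, which has linear size~\cite{BCKO}. Now assume $\diam Q>3M^6$, and construct the tube.

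\emph{The algorithm.} We compute intervals $I_j\subseteq F_j$, starting with $I_1=F_1$. In step $j$, obtain the lists of Lemma~\ref{lem:lists}. Restrict each list to $I_j$, decompose it into $O(\log U)$ tree nodes, and test these nodes. If no node of any list passes, reject.

In each list with a passing node, start at the highest passing node. As long as the current node has a passing child, move to the highest such child. Let $y^+$ be the \emph{lowest} point of the node where this stops. That node passes, so by Lemma~\ref{lem:test}(a) the restricted list has a point at or above $y^+$ with an escape. Every point of the restricted list above $y^+$ lies in a node that failed, so none of them is $y_j$. Define $y^-$ symmetrically, and put
\[
I_{j+1}=[\,\min\lo(y^-),\ \max\hi(y^+)\,],
\]
where the minimum and maximum range over the lists with a passing node. This interval may be empty. If all $m-1$ steps are completed, accept.

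There are $O_\kappa(q\log U)$ steps, each with $O_\kappa(\log^2U)$ tests. This gives the stated query time.

\emph{If a witness exists, we accept.} We show that $y_j\in I_j$ for all $j$. A point of $\pi$ on the cut with time $t$ is matched to a time $s$ with $D(s,t)<M^3$. So $\pi$ never returns to $B_j$ after reaching $F_j$. The part of $\pi$ from its last visit of $B_j$ to $y_{j+1}$ is thus a traversal of step $j$, with entry $y_j$ and exit $y_{j+1}$. In a long step, it is matched to a single edge of $Q$, so its backtrack is at most $2$.

Take the list given by Lemma~\ref{lem:lists}(b). If $y_j\in I_j$, then this list has a passing node by Lemma~\ref{lem:test}(b), and $y^-\le y_j\le y^+$. By monotonicity, $\lo(y^-)\le y_{j+1}\le\hi(y^+)$. So $y_{j+1}\in I_{j+1}$.

\emph{If we accept, then $r^*=O(M^6)$.} Call $y\in P\cap F_j$ \emph{reachable} if some curve in $P$ that ends at $y$ has Fr\'echet distance at most $M^4$ to $Q[t_1,t_j]$. A curve in $\Omega_j$ from $F_j$ to $F_{j+1}$ with backtrack $O(M^3)$ has Fr\'echet distance $O(M^3)$ to $Q[t_j,t_{j+1}]$. For a short step this is immediate. For a long step, match each point according to the largest $x$-coordinate seen so far. The Fr\'echet distance of concatenations is at most the maximum over the parts. So if such a curve lies in $P$ and starts at a reachable point, it ends at a reachable point.

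We prove the following invariant by induction on $j$:
\begin{equation}\label{eq:inv}
\text{every point of $P\cap I_j$ that has an escape is reachable.}
\end{equation}
For $j=1$, every point of $P\cap F_1$ is reachable. Assume~\eqref{eq:inv} for $j$, and let $\gamma$ be an escape from $y\in I_{j+1}$.

Consider the list that determines the upper end of $I_{j+1}$. It has a point of $I_j$ at or above $y^+$ with an escape, and this point is reachable by~\eqref{eq:inv}. By Lemma~\ref{lem:lists}(a) and monotonicity of $\hi$, it is the entry of a traversal $\beta^+$ with backtrack at most $4g$ and exit at or above $y$. In the same way, there is a traversal $\beta^-$ with a reachable entry in $I_j$ and exit at or below $y$.

The path $\gamma$ cannot reach the upper or lower side of $\Omega_j$ from within $\Omega_j$ without meeting $\beta^+$ or $\beta^-$. So it meets $\beta^+\cup\beta^-\cup B_j$. Let $\gamma'$ be its part up to the first such point, in reverse. Then $\gamma'$ lies in $\Omega_j$, and it has backtrack $O(M^3)$ by Lemma~\ref{lem:regular}(b). There are two cases.
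\begin{itemize}
\item \emph{$\gamma'$ starts on $\beta^+$ or $\beta^-$.} From the entry of that traversal, follow it to the start of $\gamma'$, and then follow $\gamma'$. If we have to follow the traversal backwards, we stay in the gate while doing so. The resulting curve has backtrack $O(M^3)$, so $y$ is reachable.
\item \emph{$\gamma'$ is a traversal disjoint from $\beta^+$ and $\beta^-$.} By Lemma~\ref{lem:order}, its entry $y'$ lies between their entries, so $y'\in I_j$. By Lemma~\ref{lem:regular}(b), $\gamma$ does not return to $F_j$ after visiting $B_j$. Hence the rest of $\gamma$, from $y'$ on, is an escape from $y'$. By~\eqref{eq:inv}, $y'$ is reachable, and so is $y$.
\end{itemize}
This proves~\eqref{eq:inv}. If we accept, a node passed in step $m-1$. By~\eqref{eq:inv} and Lemma~\ref{lem:lists}(a), some point of $F_m$ is reachable. So there is a curve $\eta$ in $P$ with $d_F(\eta,Q[t_1,t_m])\le M^4$.

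The curve $\eta$ may turn around inside edges. By~\eqref{eq:B}, each of its closed subcurves has diameter $O(\kappa M^4)$. Split $\eta$ at the vertices of $P$. Each part stays on one edge, so it is within Fr\'echet distance $O(\kappa M^4)$ of the segment joining its ends. Replacing the parts by these segments gives a path. Since $Q[0,t_1]$ and $Q[t_m,1]$ have diameter $O(M^6)$, this path has Fr\'echet distance $O(M^6)$ to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Build the structure of Lemma~\ref{lem:decide} for all $O(\log U)$ scales. If $\sigma\ge U$, return $2U$. Otherwise try the scales $r\ge\sigma$ in increasing order until one accepts. A scale $r\ge U$ has a witness, so this happens. A rejection at scale $r$ shows that $r^*\ge r$. Hence every scale that we try satisfies $r\le2\rho$, and for large $C$ the hypothesis of the theorem implies~\eqref{eq:B} at that scale. At the accepting scale we return the upper bound $O(M^6r)$ on $r^*$, which is at most $C\kappa^6\rho$.
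\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $r^*=0$ or $r^*\ge1/(2U)$. An integer point within distance $1/(2U)$ of a segment with endpoints in $\{0,\dots,U\}^2$ lies on that segment. Suppose $d_F(\pi,Q)<1/(2U)$, and split the matching at every vertex of $Q$ and at every visit of $\pi$ to a vertex of $P$. At each split, that vertex lies on the current edges of both curves. Move both matched points to it. Points move by less than $1/2$, so their order along each edge is preserved. Between consecutive splits the two curves now coincide, and hence $r^*=0$.

We may assume $U>2C\kappa^6$. Apply Theorem~\ref{thm:robust} with $\sigma=U^{-2}$. If $r^*=0$, the answer is below $1/(2U)$, and we return $0$ instead. Otherwise the answer is at least $1/(2U)$, and it is a $C\kappa^6$-approximation because $\rho=r^*$.
\end{proof}

\section{Lower bounds}

In the Orthogonal Vectors problem, we are given sets $A,B\subseteq\{0,1\}^d$ of size $n$, and must decide whether some $a\in A$ is orthogonal to some $b\in B$. Unless SETH fails, this cannot be done in $n^{2-\delta}\poly(d)$ time for any $\delta>0$~\cite{Williams}.

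\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We encode $n_0$ vectors of $A$ as a graph of complexity $\Theta(n_0d)$, and one vector $b$ as a query of complexity $O(d)$. An approximate answer will reveal whether $b$ is orthogonal to one of the encoded vectors. This suffices. If preprocessing takes $O(p^\alpha)$ time with $\alpha\ge1$, split $A$ into groups of size $n_0=n^{1/(2\alpha)}$ and query each group with each $b\in B$. The total time is $(n^{3/2}+n^{2-\delta/(2\alpha)})\poly(d)$. In both parts, $\lambda$ is a positive integer constant. Hence $U=O(p)$ after a translation.

(a) Put $H=3n_0$ and $K=\lambda H$. Let $S(h)$ be the zigzag with vertices
\[
(0,0),\quad(2K,h),\quad(K,-h),\quad(3K,0),
\]
and let $L$ be the straight path with vertices $(0,0),(K,0),(2K,0),(3K,0)$. The $i$th vector $a$ becomes a strand of $d$ consecutive blocks, raised by $3i$. Its $k$th block is a copy of $S(1)$ if $a_k=1$, and of $L$ otherwise. The strands are simple and disjoint, so the graph is plane. The $k$th block of the query is a copy of $L$ if $b_k=1$, and of $S(H)$ otherwise.

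The query is $O(\lambda)$-bounded. Adjacent edges form angles $\Omega(1/\lambda)$, nonadjacent edges are $\Omega(H)$ apart, and each subcurve has diameter $O(K)$ plus the horizontal distance between its ends.

Suppose $b$ is orthogonal to $a$. Then the strand of $a$ can copy the horizontal motion of the query, since a path in $L$ may turn around at vertices. So $r^*\le3H$. Conversely, a path within distance less than $K/2$ of the query runs through an entire strand, say that of $a$. Suppose $a_k=b_k=1$. Within block $k$, the path visits $x=2K$ and later $x=K$, whereas the query is monotone there. This is impossible. So $r^*\ge K/2$ if $b$ is orthogonal to no encoded vector. The gap is $\lambda/6$, and we choose $\lambda=\Theta(\kappa)$.

(b) Put $K=\lambda n_0$. A block has an upper route $(0,0),(K,K),(2K,0)$ and a lower route $(0,0),(K,-K),(2K,0)$. The $i$th vector $a$ becomes a chain of $d$ blocks, raised by $i$, in which the lower route of block $k$ is deleted if $a_k=1$. Different chains cross but share no vertex. The query takes the lower route exactly in the blocks with $b_k=1$. It is monotone with slopes $\pm1$, and hence $\sqrt2$-bounded.

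If $b$ is orthogonal to an encoded vector, then $r^*\le n_0$. Otherwise every chain stays at distance at least $K$ from some lower apex of the query, so $r^*\ge K$. The gap $\lambda$ is arbitrary.
\end{proof}

These reductions remain valid if paths must start and end at vertices. That version has a further obstacle.

\begin{observation}\label{obs:vertices}
If paths must start and end at vertices, then set disjointness queries reduce, with linear size, to constant-factor approximate segment queries on plane graphs.
\end{observation}

\begin{proof}
Let $A_1,A_2,\ldots\subseteq\{1,\dots,n\}$ and $K=\lambda n$. Represent element $i$ by a horizontal path at height $i$, with vertices at $x=\pm jK$ for all $j$ with $i\in A_j$. The segment from $(-jK,0)$ to $(j'K,0)$ has optimum at most $n$ if $A_j\cap A_{j'}\neq\emptyset$, and at least $K$ otherwise.
\end{proof}

Set disjointness is conjectured not to admit near-linear space together with polylogarithmic query time; see~\cite{PR}.

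\section{Conclusion}

The hardness of map matching queries on plane graphs depends on the trajectory returning to itself. When it does not, every plane graph supports constant-factor queries with near-linear space, in time polylogarithmic per trajectory vertex.

Several questions remain. The best approximation factor lies between $\Omega(\kappa)$ and $O(\kappa^6)$. We do not know whether the size and query time can depend polynomially on $\kappa$, whether the preprocessing can be made near-linear, or whether the matched path can be reported within the same space.

Our hard instances on plane graphs use sharp reversals, but our upper bound also excludes trajectories that cross themselves or drive laps. It would be interesting to know whether reversals are the only obstacle. Finally, Theorem~\ref{thm:lower}(b) uses many crossings, whereas road networks have few overpasses. Can the cost be bounded in terms of their number?

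\end{document}
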